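\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Con}{\alg{Con}}
\newcommand{\Sub}{\alg{Sub}}
\newcommand{\V}{\mathscr V}
\newcommand{\K}{\mathscr K}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}

\begin{document}
\title[Finitely based congruence varieties]{A Short Proof of the Freese--Lipparini Theorem on Finitely Based Congruence Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freese and Lipparini proved that if the congruence lattices of a variety satisfy a nontrivial identity and have a finitely based equational theory, then they are semidistributive. We give a short proof, which includes the construction of the lattices that witness the lack of a finite basis.
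\end{abstract}

\maketitle

\section{Introduction}

For a variety $\V$ of algebras, write $\Con(\V)$ for the class of congruence lattices of its members. The \emph{congruence variety} of $\V$ is the lattice variety $\K$ that this class generates. It is \emph{proper} if it omits some lattice. Recall that \emph{join semidistributivity} is the implication
\[
x\join y=x\join z\ \rightarrow\ x\join y=x\join(y\meet z),
\]
that \emph{meet semidistributivity} is its dual, and that \emph{semidistributivity} is the conjunction of the two.

J\'onsson asked whether a nontrivial proper congruence variety can be finitely based without being distributive; see \cite[\S1]{FL} for the history. Freese \cite{Freese} showed that a modular one cannot. Freese and Lipparini then removed the assumption of modularity, leaving only the semidistributive case open.

\begin{theorem}[{\cite[Theorem 1.2]{FL}}]\label{thm:fb}
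If the congruence variety $\K$ of\/ $\V$ is proper and finitely based, then every lattice in $\Con(\V)$ is semidistributive. Moreover, every lattice in $\K$ is join semidistributive.
\end{theorem}

Our purpose is to simplify the proof. We keep the plan of \cite{Freese,FL}, which is to find lattices outside $\K$ whose sublattices with few generators lie in $\K$. Those papers use the lattices of Haiman \cite{Haiman87,Haiman91}; Herrmann \cite{Herrmann25} surveys this method and related examples. In \S\ref{sec:lat} we build lattices $\alg L_n(F)$, for $n\ge4$ and $F$ a field with $|F|>2$, and we derive Theorem~\ref{thm:fb} from the following.

\begin{theorem}\label{thm:main}
Suppose the congruence variety $\K$ of\/ $\V$ is proper.
\begin{enumerate}[\quad\normalfont(1)]
\item None of the lattices $\alg L_n(F)$ belongs to $\K$.
\item If some lattice in $\Con(\V)$ is not semidistributive, or some lattice in $\K$ is not join semidistributive, then there is a field $F$ such that each $\alg L_n(F)$ satisfies all identities of $\K$ in fewer than $n$ variables.
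\end{enumerate}
\end{theorem}

The proof is simpler than that of \cite{FL} in three places.

First, for (1), Freese and Lipparini prove that $\alg M_3$ is projective in $\K$, using the commutator theory of solvable intervals. We write down one ternary lattice term $s$ such that $s(\alpha,\beta,\gamma)$ and $s(\beta,\alpha,\gamma)$ always permute. Substituting it into a higher order Arguesian inequality gives an identity of $\K$ that fails in $\alg L_n(F)$.

Second, for (2), we read off subspace lattices directly from the classes of an abelian congruence. This replaces the coordinatization of projective geometries. We also need neither the characterizations of congruence semidistributive varieties nor closure under ultraproducts.

Third, we do not need Haiman's theorems. The idea of twisting a sublattice of the subspace lattice of $F^{2n}$ by a scalar is his. But we define the operations of $\alg L_n(F)$ through overlapping embeddings into that subspace lattice, so the lattice axioms and the identities in few variables hold automatically.

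The only results we import are three general facts about proper congruence varieties, due to Kearnes and Szendrei and to Kearnes and Kiss. They are stated in Theorem~\ref{thm:known}, and all three are also used in \cite{FL}. At the end of the paper we check that our arguments also give \cite[Theorem 1.3]{FL}, the counterpart of Theorem~\ref{thm:main} for Haiman's own lattices.

\section{Preliminaries}

We write $\Sub(F^k)$ for the lattice of subspaces of $F^k$, and $\alg M_3$ for the five element lattice with three atoms. Bold lower case letters are tuples, and congruences relate tuples coordinatewise.

\subsection*{Abelian congruences}
Let $\delta\le\theta$ be congruences of an algebra $\alg A$. We say $\theta$ is \emph{abelian over} $\delta$ if
\[
G(\mathbf a,\mathbf c)\mathrel\delta G(\mathbf a,\mathbf c')
\quad\text{implies}\quad
G(\mathbf b,\mathbf c)\mathrel\delta G(\mathbf b,\mathbf c')
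\]
for every polynomial $G$ of $\alg A$ and all $\mathbf a\mathrel\theta\mathbf b$ and $\mathbf c\mathrel\theta\mathbf c'$. When $\delta=0$ we call $\theta$ \emph{abelian}. Thus $\theta$ is abelian over $\delta$ exactly when $\theta/\delta$ is an abelian congruence of $\alg A/\delta$.

\subsection*{Proper congruence varieties}
Define lattice terms in $x,y,z$ by
\[
y^0=y,\qquad z^0=z,\qquad y^{k+1}=y\meet(x\join z^k),\qquad z^{k+1}=z\meet(x\join y^k).
\]

\begin{theorem}\label{thm:known}
Suppose the congruence variety $\K$ of\/ $\V$ is proper.
\begin{enumerate}[\normalfont(i)]
\item \textup{(\cite[Corollary 4.12]{KS})} $\V$ has a weak difference term. That is, there is a term $d$ such that in each member of\/ $\V$, if $\theta$ is abelian over $\delta$ and $a\mathrel\theta b$, then $d(a,b,b)\mathrel\delta a\mathrel\delta d(b,b,a)$.
\item \textup{(\cite[Theorem 8.3]{KK})} For some $m$, the identity $y^m\approx y^{m+1}$ holds in $\K$.
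\item \textup{(\cite[Theorem 8.5]{KK})} If congruences of a member of\/ $\V$ satisfy $\alpha\join\beta=\alpha\join\gamma$, then $\alpha\join\beta$ is abelian over $\alpha\join(\beta\meet\gamma)$.
\end{enumerate}
\end{theorem}

From here on $\V$ is a variety with proper congruence variety $\K$, and $d$ and $m$ are as in this theorem.

\section{Twisted subspace lattices and higher order Arguesian identities}\label{sec:lat}

For $n\ge3$ put $y_i=(x_i\join x_{i+1})\meet(x_i'\join x_{i+1}')$, where $1\le i\le n$ and subscripts are read modulo $n$. Consider the inequality
\begin{equation}\tag{$\mathrm E_n$}
\bigwedge_{i=1}^n(x_i\join x_i')\ \le\
x_n'\join\Bigl(x_n\meet\Bigl(x_1\join\Bigl(y_n\meet\bigvee_{i=1}^{n-1}y_i\Bigr)\Bigr)\Bigr).
\end{equation}
It is a slight variant of the form of Haiman's identity used in \cite{FL}, and the next lemma is proved as in \cite[Lemma 3.4]{FL}.

\begin{lemma}\label{lem:chase}
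If $x_i,x_i'$ are equivalence relations on a set and $x_i$ permutes with $x_i'$ for each $i$, then $(\mathrm E_n)$ holds.
\end{lemma}

\begin{proof}
Let $(a,b)$ belong to the left side, and choose $c_i$ with $a\mathrel{x_i}c_i\mathrel{x_i'}b$. Then $(c_i,c_{i+1})\in y_i$ for all $i$, so $(c_1,c_n)$ lies in $z=y_n\meet\bigvee_{i<n}y_i$. Hence $(a,c_n)\in x_n\meet(x_1\join z)$, while $(c_n,b)\in x_n'$.
\end{proof}

\subsection*{The construction}
Fix $n\ge4$, a field $F$ with $|F|>2$, and $\lambda\in F\setminus\{0,1\}$. Let $e_1,\dots,e_{2n}$ be the standard basis of $F^{2n}$ and let $v_j$ denote the $j$th coordinate of a vector $v$, with subscripts modulo $2n$. Let $U$ be the span of the $e_j$ with $j$ odd. Let $g$ be the linear map that multiplies the odd coordinates by $\lambda$ and leaves the even ones unchanged. To a subspace $X$ we attach the set of edges
\[
\Gamma(X)=\bigl\{\{j,k\}: j\text{ odd},\ k\text{ even},\ e_j\notin X,\ v_k\ne0\text{ for some }v\in X\bigr\}.
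\]

\begin{lemma}\label{lem:gamma}\leavevmode
\begin{enumerate}[\quad\normalfont(1)]
\item For $j$ odd and $k$ even, the subspaces $X$ with $\{j,k\}\notin\Gamma(X)$ form a sublattice of\/ $\Sub(F^{2n})$.
\item $\Gamma(gX)=\Gamma(X)$. Also, $\Gamma(X)$ is empty if and only if $X$ is comparable with $U$, and in that case $gX=X$.
\item If $X\subseteq Y$ and $\Gamma(X)$, $\Gamma(Y)$ are nonempty, then they have a common edge.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (1) is the union of the filter above $Fe_j$ and the ideal below the hyperplane $v_k=0$, and the union of a filter and an ideal is always a sublattice. Part (2) holds because $g$ is diagonal and acts as a scalar on each of $U$ and $F^{2n}/U$. For (3), take $j$ odd with $e_j\notin Y$ and $k$ even with $v_k\neq0$ for some $v\in X$. Then $\{j,k\}$ lies in both sets.
\end{proof}

The edges $[t]=\{t,t+1\}$, $1\le t\le 2n$, form a cycle. Put
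\[
S=\bigl\{X:\Gamma(X)\subseteq\{[1],\dots,[2n]\}\bigr\},
\qquad
S_t=\{X\in S:[t]\notin\Gamma(X)\}.
\]
By Lemma~\ref{lem:gamma} these are $g$-invariant sublattices of $\Sub(F^{2n})$. Each $\Gamma(X)$ is the edge set of a complete bipartite graph, and our cycle has length greater than $4$. So if $X\in S$ and $\Gamma(X)$ is nonempty, it equals $\{[r]\}$ or $\{[r],[r+1]\}$ for a unique $r\in\{1,\dots,2n\}$. Call $r$ the \emph{position} of $X$. In particular,
\begin{equation}\label{eq:cover}
\text{any $n-1$ members of $S$ lie in a common $S_t$.}
\end{equation}
For $1\le t\le 2n$ define a permutation $\varphi_t$ of $S$, which preserves $\Gamma$, by
\[
\varphi_tX=\begin{cases}gX&\text{if $X$ has position less than $t$,}\\ X&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:overlap}
For $t<t'$, the map $\rho=\varphi_{t'}\varphi_t^{-1}$ restricts to an automorphism of the lattice $S_t\cap S_{t'}$.
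\end{lemma}

\begin{proof}
The map $\rho$ applies $g$ to the subspaces whose position $r$ satisfies $t\le r<t'$, and fixes the rest. It permutes $S_t\cap S_{t'}$, so it suffices to show that $X\subseteq Y$ is equivalent to $\rho X\subseteq\rho Y$ for $X,Y$ in this lattice.

This is clear if $\rho$ acts on both as $g$, or on both as the identity. By Lemma~\ref{lem:gamma}(2), that covers the case where $\Gamma(X)$ or $\Gamma(Y)$ is empty. In the remaining case, since neither set contains $[t]$ or $[t']$, one of them lies inside $\{[r]:t<r<t'\}$ and the other lies outside it. By Lemma~\ref{lem:gamma}(3), $X$ and $Y$ are then incomparable, and so are $\rho X$ and $\rho Y$.
\end{proof}

Now let $\alg L_n(F)$ be the set $S$ with the operations
\[
X\join Y=\varphi_t^{-1}(\varphi_tX+\varphi_tY),\qquad
X\meet Y=\varphi_t^{-1}(\varphi_tX\cap\varphi_tY),
\]
where $t$ is any index with $X,Y\in S_t$. Such an index exists by \eqref{eq:cover}, and by Lemma~\ref{lem:overlap} its choice does not matter.

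\begin{theorem}\label{thm:lattices}\leavevmode
\begin{enumerate}[\quad\normalfont(1)]
\item $\alg L_n(F)$ is a lattice, and it satisfies every identity in fewer than $n$ variables that holds in $\Sub(F^{2n})$.
\item There are $x_i,x_i',x_i''\in\alg L_n(F)$, $1\le i\le n$, such that each triple $x_i,x_i',x_i''$ is the set of atoms of a copy of\/ $\alg M_3$, and $(\mathrm E_n)$ fails for the $x_i,x_i'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By definition $S_t$ is closed under the new operations, and $\varphi_t$ embeds it into $\Sub(F^{2n})$. So the assertion about identities follows from \eqref{eq:cover}. It applies to the lattice axioms, since they have at most three variables.

(2) Note that $\varphi_1$ is the identity and that $\varphi_{2n}$ agrees with $g$ on $S_{2n}$. Hence within $S_1$, and within $S_{2n}$, the new operations are ordinary sum and intersection. All the computations below take place in one of these two sublattices, except the one for $y_n$.

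Let $u=e_1+e_3+\dots+e_{2n-1}$, let $R_i$ be the span of the $e_j$ with $j$ odd and $j\ne 2i\pm1$, and put
\[
x_i=R_i+Fe_{2i},\qquad x_i'=R_i+F(e_{2i}+u),\qquad x_i''=R_i+Fu.
\]
Then $\Gamma(x_i)=\Gamma(x_i')=\{[2i-1],[2i]\}$ and $\Gamma(x_i'')=\emptyset$. These three subspaces are distinct and lie strictly between $R_i$ and $R_i+Fe_{2i}+Fu$, so they are the atoms of a copy of $\alg M_3$. As $x_i\join x_i'\ge x_i''\ge Fu$, the left side of $(\mathrm E_n)$ is above $Fu$.

Let $i<n$. Every $v\in x_i+x_{i+1}$ has $v_{2i+1}=0$, and every $v\in x_i'+x_{i+1}'$ has $v_{2i+1}=v_{2i}+v_{2i+2}$. In both sums the even coordinates other than $v_{2i}$ and $v_{2i+2}$ vanish. Therefore
\[
y_i\le U+F(e_{2i}-e_{2i+2})\le H,\quad\text{where } H=\{v: v_2+v_4+\dots+v_{2n}=0\}.
\]
We compute $y_n$ in $S_3$. The map $\varphi_3$ fixes $x_n$, $x_n'$ and $x_1$, and it sends $x_1'$ to $gx_1'=R_1+F(e_2+\lambda u)$. This time the two equations are $v_1=0$ and $v_1=v_{2n}+\lambda v_2$, so
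\[
\varphi_3y_n=(x_n+x_1)\cap(x_n'+gx_1')\subseteq Q,\quad\text{where } Q=U+F(e_2-\lambda e_{2n}).
\]
Since $\varphi_3$ fixes $Q$, we have $y_n\le Q$. Since $\lambda\ne1$, we have $Q\meet H=U$. Thus the right side of $(\mathrm E_n)$ is at most
\[
x_n'\join\bigl(x_n\meet(x_1\join U)\bigr)=x_n'\join\bigl(x_n\meet(U+Fe_2)\bigr)=x_n'\join R_n=x_n'.
\]
But $Fu\nleq x_n'$, so $(\mathrm E_n)$ fails.
\end{proof}

\section{Lattice terms with permuting values}

Define
\[
p(x,y,z)=x\join(y^m\meet z^m),\qquad q(x,y,z)=x\join y^m.
\]
The next lemma restates the opening step of the proof of \cite[Theorem 4.1]{FL} as a property of these terms.

\begin{lemma}\label{lem:pq}\leavevmode
\begin{enumerate}[\quad\normalfont(1)]
\item If $a\join b=a\join c$ in a lattice, then $p(a,b,c)=a\join(b\meet c)$ and $q(a,b,c)=a\join b$.
\item For any congruences $\alpha,\beta,\gamma$ of a member of\/ $\V$, the congruence $q(\alpha,\beta,\gamma)$ is abelian over $p(\alpha,\beta,\gamma)$.
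\end{enumerate}
\end{lemma}

\begin{proof}
In (1), induction shows that $y^k$ and $z^k$ take the values $b$ and $c$ for all $k$. In (2), let $\beta^m$ and $\gamma^m$ be the values of $y^m$ and $z^m$. Theorem~\ref{thm:known}(ii) gives $\beta^m\le\alpha\join\gamma^m$, and by symmetry $\gamma^m\le\alpha\join\beta^m$. So $\alpha\join\beta^m=\alpha\join\gamma^m$, and Theorem~\ref{thm:known}(iii) applies.
\end{proof}

\begin{theorem}\label{thm:term}
Let $s(x,y,z)=p(x,y,z)\meet q(y,x,z)$.
\begin{enumerate}[\quad\normalfont(1)]
\item If $a,b,c$ are the atoms of\/ $\alg M_3$, in any order, then $s(a,b,c)=a$.
\item For any congruences $\alpha,\beta,\gamma$ of a member of\/ $\V$, the congruences $s(\alpha,\beta,\gamma)$ and $s(\beta,\alpha,\gamma)$ permute.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:pq}(1). For (2), let $\delta\le\theta$ be the values of $p$ and $q$ at $(\alpha,\beta,\gamma)$, and let $\delta'\le\theta'$ be their values at $(\beta,\alpha,\gamma)$. The congruences in question are $\sigma=\delta\meet\theta'$ and $\tau=\delta'\meet\theta$. Both lie between $\delta\meet\delta'$ and $\theta\meet\theta'$.

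By Lemma~\ref{lem:pq}(2) and Theorem~\ref{thm:known}(i), if $(a,b)\in\theta\meet\theta'$ then $d(a,b,b)$ and $d(b,b,a)$ are congruent to $a$ modulo both $\delta$ and $\delta'$, and hence modulo both $\sigma$ and $\tau$. So $a\mathrel\sigma b\mathrel\tau c$ implies
\[
a\mathrel\tau d(a,b,b)\mathrel\tau d(a,b,c)\mathrel\sigma d(b,b,c)\mathrel\sigma c.
\]
Thus $\sigma\circ\tau\subseteq\tau\circ\sigma$, and taking converses gives equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(1)}\label{sec:one}

In $(\mathrm E_n)$ replace each $x_i$ by $s(x_i,x_i',x_i'')$ and each $x_i'$ by $s(x_i',x_i,x_i'')$. By Theorem~\ref{thm:term}(2) and Lemma~\ref{lem:chase}, the resulting inequality holds identically in $\Con(\V)$, and therefore in $\K$. Now Theorem~\ref{thm:term}(1) gives the following.

\begin{corollary}\label{cor:holds}
Let $\alg L\in\K$ and $n\ge3$. If for each $i$ the elements $x_i,x_i'$ are two of the atoms of a copy of\/ $\alg M_3$ in $\alg L$, then they satisfy $(\mathrm E_n)$.
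\end{corollary}

By Theorem~\ref{thm:lattices}(2), it follows that $\alg L_n(F)\notin\K$.\qed

\section{Subspace lattices in $\K$}

\begin{lemma}\label{lem:abelian}
Under the hypothesis of Theorem~\ref{thm:main}\textup{(2)}, some member of\/ $\V$ has a nonzero abelian congruence.
\end{lemma}

\begin{proof}
It is enough to find congruences $\delta<\theta$ of a member of $\V$ with $\theta$ abelian over $\delta$. If some lattice in $\K$ is not join semidistributive, then $p\approx q$ fails in $\K$ by Lemma~\ref{lem:pq}(1). It then fails in $\Con(\V)$, and Lemma~\ref{lem:pq}(2) supplies $\delta$ and $\theta$.

Otherwise meet semidistributivity fails in $\Con(\V)$, say
\[
\delta=\alpha\meet\beta=\alpha\meet\gamma<\alpha\meet(\beta\join\gamma)=\theta.
\]
Here the argument is standard. Suppose $\mathbf c\mathrel\theta\mathbf c'$ and $G(\mathbf a,\mathbf c)\mathrel\delta G(\mathbf a,\mathbf c')$. If $\mathbf a\mathrel\beta\mathbf b$, then $G(\mathbf b,\mathbf c)$ and $G(\mathbf b,\mathbf c')$ are related by both $\alpha$ and $\beta$, hence by $\delta$. The same is true with $\gamma$ in place of $\beta$. By iteration the conclusion holds whenever $\mathbf a\mathrel\theta\mathbf b$.
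\end{proof}

The next theorem corresponds to \cite[Theorem 6.1]{FL}, and we use the same subalgebra of $\alg A^k$. The affine structure of abelian congruences goes back to Gumm \cite{Gumm} and Herrmann \cite{Herrmann79}; see Willard \cite{Willard} for varieties with a weak difference term. We prove the little that is needed.

\begin{theorem}\label{thm:embed}
If some $\alg A\in\V$ has a nonzero abelian congruence $\theta$, then there is a prime field $P$ such that every $\Sub(P^k)$ embeds into a member of\/ $\Con(\V)$.
\end{theorem}

\begin{proof}
We claim that for $a\mathrel\theta b$, for every term $f$, and for $\mathbf a\mathrel\theta\mathbf b\mathrel\theta\mathbf c$,
\begin{equation}\label{eq:affine}
d(a,b,b)=a=d(b,b,a),\qquad
f(d(\mathbf a,\mathbf b,\mathbf c))=d(f(\mathbf a),f(\mathbf b),f(\mathbf c)),
\end{equation}
where $d$ acts on tuples coordinatewise. The first part is Theorem~\ref{thm:known}(i). For the second, call the right side $w$ and put
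\[
G(\mathbf z,\mathbf y)=d\bigl(f(d(\mathbf a,\mathbf y,\mathbf z)),\ d(f(\mathbf a),f(\mathbf y),f(\mathbf z)),\ w\bigr).
\]
By the first part $G(\mathbf b,\mathbf a)=w=G(\mathbf b,\mathbf b)$. As $\theta$ is abelian, $G(\mathbf c,\mathbf a)=G(\mathbf c,\mathbf b)$, and this says $w=f(d(\mathbf a,\mathbf b,\mathbf c))$.

From now on we use only \eqref{eq:affine}, which passes to smaller congruences and to quotients by them. Replace $\theta$ by a nonzero principal congruence below it, and factor out a congruence that is maximal among those strictly below the new $\theta$. We may thus assume that $\theta$ is an atom of $\Con(\alg A)$.

In each $\theta$-class $B$ choose an element $0$ and put $x+y=d(x,0,y)$. Then $0$ is neutral, and \eqref{eq:affine} with $f=d$ gives $(x+y)+(z+w)=(x+z)+(y+w)$, so $+$ is commutative and associative. It also gives
\[
d(x,y,z)+y=d\bigl(d(x,y,z),d(y,y,0),d(y,0,0)\bigr)=d(x,0,z)=x+z.
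\]
Taking $x=z=0$ yields inverses. So $B$ is an abelian group on which $d$ is $x-y+z$. By \eqref{eq:affine}, each basic operation $f$ maps a product of classes $B_1\times\dots\times B_r$ into a class $B$ by a rule
\begin{equation}\label{eq:linear}
f(x_1,\dots,x_r)=f_1(x_1)+\dots+f_r(x_r)+c,
\end{equation}
with group homomorphisms $f_i\colon B_i\to B$.

For a prime $\ell$, partition every class $B$ into the cosets of $\{x:\ell x=0\}$, or else partition every class into the cosets of $\ell B$. By \eqref{eq:linear} both partitions are congruences, so each is $0$ or $\theta$. If the first is $\theta$ for some $\ell$, all classes are vector spaces over $P=\mathbb Z/\ell\mathbb Z$. If not, all classes are torsion free. The second partition is then $\theta$ for every $\ell$, so all classes are vector spaces over $P=\mathbb Q$. In both cases the $f_i$ are $P$-linear.

Let $\alg C$ be the subalgebra of $\alg A^k$ whose universe is the disjoint union of the sets $B^k$, and identify $B^k$ with $P^k\otimes_PB$. For a subspace $X$ of $P^k$, let $\theta_X$ partition every $B^k$ into the cosets of $X\otimes B$. On $\alg C$ the operation \eqref{eq:linear} is a constant plus the sum of the maps $1\otimes f_i$, and $1\otimes f_i$ sends $X\otimes B_i$ into $X\otimes B$. So $\theta_X$ is a congruence of $\alg C$. The map $X\mapsto X\otimes B$ preserves sums and intersections, and it is injective when $B\ne0$, as is the case for some class. Hence $X\mapsto\theta_X$ embeds $\Sub(P^k)$ into $\Con(\alg C)$.
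\end{proof}

\section{Proofs of Theorem~\ref{thm:main}(2) and Theorem~\ref{thm:fb}}

Assume the hypothesis of Theorem~\ref{thm:main}(2), and let $P$ be the prime field given by Lemma~\ref{lem:abelian} and Theorem~\ref{thm:embed}. Let $F=P$ if $|P|>2$, and let $F$ be the four element field otherwise. Then $\Sub(F^{2n})$ is a sublattice of $\Sub(P^{2n})$ or of $\Sub(P^{4n})$, so
\begin{equation}\label{eq:inK}
\Sub(F^{2n})\in\K\quad\text{for all $n$.}
\end{equation}
Theorem~\ref{thm:main}(2) now follows from Theorem~\ref{thm:lattices}(1).\qed

\medskip
For Theorem~\ref{thm:fb}, suppose $\K$ has a finite basis, and choose $n\ge4$ larger than the number of variables in it. If either conclusion failed, Theorem~\ref{thm:main}(2) would give a lattice $\alg L_n(F)$ satisfying this basis. That lattice would lie in $\K$, contrary to Theorem~\ref{thm:main}(1).\qed

\subsection*{Haiman's lattices}
Nothing above depends on Haiman's lattices $\alg H_n(F)$, where $n\ge3$ and $|F|>2$. To treat them as well, we quote their properties from \cite{Haiman91}. They are modular, and every sublattice of $\alg H_n(F)$ with fewer than $n$ generators embeds into $\Sub(F^{2n})$. Furthermore, the inequality
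\begin{equation}\tag{$\mathrm D_n$}
x_n\meet\Bigl(x_n'\join\bigwedge_{i=1}^{n-1}(x_i\join x_i')\Bigr)\le
x_1\join\Bigl((x_n'\join x_1')\meet\bigvee_{i=1}^{n-1}y_i\Bigr)
\end{equation}
fails in $\alg H_n(F)$ at elements such that each pair $x_i,x_i'$ consists of two atoms of an interval isomorphic to $\Sub(F^3)$. Each such pair extends to the atoms of a copy of $\alg M_3$.

\begin{corollary}[{\cite[Theorem 1.3]{FL}}]
No proper congruence variety contains any $\alg H_n(F)$. If a congruence variety is not join semidistributive, then for some $F$ it contains all nonprincipal ultraproducts of the $\alg H_n(F)$.
\end{corollary}

\begin{proof}
If $\alg H_n(F)\in\K$, the elements just mentioned satisfy $(\mathrm E_n)$ by Corollary~\ref{cor:holds}. We deduce $(\mathrm D_n)$, a contradiction, by the calculation of \cite[Theorem 3.2]{FL}. Let $a$ be the left side of $(\mathrm E_n)$ and $b$ the right side of $(\mathrm D_n)$. Then $a\le x_n'\join(x_n\meet b)$, and $x_n\meet x_n'\le(x_n'\join x_1')\meet y_{n-1}\le b$. By modularity the left side of $(\mathrm D_n)$ equals
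\[
x_n\meet(x_n'\join a)\le x_n\meet\bigl(x_n'\join(x_n\meet b)\bigr)=(x_n\meet x_n')\join(x_n\meet b)\le b.
\]

For the second statement we may assume that the congruence variety $\K$ is proper. Take $F$ as in \eqref{eq:inK}. Each identity of $\K$ holds in all but finitely many of the $\alg H_n(F)$, and hence in their nonprincipal ultraproducts.
\end{proof}

\end{document}
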